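# The Minimum Sampling Time for the Specific Heat of Glassy Systems That Do Not Age

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a stationary system must be observed, in the worst case, before its energy fluctuations give its specific heat. For any potential sampled by Metropolis or hybrid Monte Carlo moves, a run of $(\kappa+o(1))\,\varepsilon^{-2}\tau\ln\tau$ steps gives accuracy $\varepsilon$ as $\tau\to\infty$. Here $\tau$ is the largest integrated energy correlation time at the temperature of the run and at two neighboring temperatures, and $\kappa=3.7578\ldots$ is the best possible constant. No mixing or Gaussian assumption is made. The neighboring temperatures cannot be omitted. We construct a landscape in which the energy and the density relax in two steps, while single runs show a spurious specific heat peak or dip for a time exponential in the number of particles.

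---

Whether a supercooled liquid behaves as a glass depends on how long it is watched [1]. Yu and Carruzzo [2] found that this remains true after aging has stopped. In their simulations of a soft sphere mixture, insufficient sampling produced a peak in the specific heat $C_V$. Below the peak, the measured $C_V$ kept rising over time spans orders of magnitude longer than the $\alpha$ relaxation time. Flenner and Szamel argued that much shorter runs can suffice, and Yu and Carruzzo replied that long runs are still needed below the mode coupling temperature [3]. This leaves two questions. How far can the sampling time exceed the recognized equilibration times, and what limits it?

The average of the measured $C_V$ over many runs is fixed by the energy autocorrelation function [4,5]. The error of one run is harder to control, because it involves a four-point function of the energy. Standard error analysis [6] and function-specific mixing bounds [7] need the relaxation of the squared energy as an input. George *et al.* [5] express the error through the two-point function when the energy is a Gaussian process. They also show that their formula fails when runs are confined to basins with different variances [8]. Berthier *et al.* [9] use the temperature dependence of two-point functions to bound a four-point function, but from below.

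In this paper we answer both questions for the standard simulation algorithms that obey detailed balance. The sampling time can exceed the $\alpha$ relaxation time and the energy correlation time by a factor exponential in the system size. However, at fixed accuracy it exceeds the energy correlation time *at nearby temperatures* by at most a logarithm, and we find the optimal coefficient of that logarithm. The reason is that two basins with equal mean energies and unequal specific heats acquire unequal mean energies when the temperature is shifted. Slow motion between them then shows up in the ordinary energy autocorrelation function. The logarithm arises because the shift also changes the rate of that motion.

We consider any system with total potential energy $U$ and Boltzmann distribution $\pi_\beta$. Let $\sigma^2(\beta)$ be the variance of $U$. For $N$ particles, the potential part of $C_V$ is $k_B\beta^2\sigma^2/N$. A run consists of $n\ge16$ successive states of a Markov chain $P$ started from $\pi_\beta$, so it does not age. At each step a move is chosen at random, with probabilities independent of temperature. Two kinds of move are allowed:

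- A Metropolis–Hastings move with a temperature independent proposal, such as a particle displacement or swap.
- A hybrid Monte Carlo move [10]: fresh Maxwell velocities, a molecular dynamics segment of fixed time step and length, and a Metropolis test.

Parallel tempering with randomly chosen moves is included. There $U$ is the energy in one temperature slot, and only that slot's temperature is varied below.

Put $L=\ln n$, and let $V$ be any number such that

$$\sigma^2(\beta')\le V\quad\text{for}\quad|\beta'-\beta|\le3\sqrt{L/V}.\tag{1}$$

If hybrid moves are used, we require (1) for the variance of the total energy, including its kinetic part. Such a $V$ exists whenever the partition function is finite near $\beta$. If the specific heat converges locally uniformly to a positive limit and $L\ll N$, then $V$ can be taken asymptotic to the variance at $\beta$. Errors in units of $V$ are then relative errors.

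A run measures $S_n=\overline{U^2}-\overline U^{\,2}$, where the bar is the time average. Writing $\mathbb E$ for the average over runs, we define its error and its mean deficit by

$$\varepsilon_n=\frac{[\mathbb E(S_n-\sigma^2)^2]^{1/2}}{V},\qquad b_n=\frac{\sigma^2-\mathbb ES_n}{V}=\frac{\operatorname{Var}\overline U}{V}.$$

The deficit is what block averaging [2] displays. The energy correlation time is $\tau_U=\sum_{k\ge0}\rho(k)$, where $\rho$ is the normalized energy autocorrelation function and the sum is taken in Abel's sense. Throughout, $K$ denotes universal constants, which may change from line to line. Let $u_0=2.0653\ldots$ solve $u\tanh u=2$, and set

$$\kappa=4\min_{u>0}\frac{\cosh u}{u^2}=\frac{4\cosh u_0}{u_0^2}=3.7578\ldots$$

**Theorem 1.** *Let $\tau$ be the largest value of $\tau_U$ at the three inverse temperatures $\beta$ and $\beta\pm u_0/\sqrt{2VL}$. Then at $\beta$*

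$$\varepsilon_n\le\Big(1+\frac{K\ln L}{\sqrt L}\Big)\sqrt{\frac{\kappa\,\tau L}{n}}+\frac KL.\tag{2}$$

Thus for fixed $\varepsilon$ and any $\kappa'>\kappa$, a run of $\kappa'\varepsilon^{-2}\tau\ln\tau$ steps has error below $\varepsilon$ once $\tau$ is large.

A very slow mode of tiny weight can dominate $\tau_U$. Our second bound avoids this problem by using only the deficit at the actual time span. It also applies at every accuracy.

**Theorem 2.** *Let $\delta$ be the larger of $1/n$ and the supremum of $b_n(\beta')$ over $|\beta'-\beta|\le1/\sqrt{VL}$. Then at $\beta$*

$$b_n\le\varepsilon_n\le K\sqrt{\delta L}\,\Big[1+\frac{\ln(1/\delta)}{\ln L}\Big].\tag{3}$$

The right side tends to zero with $\delta\ln n$. So if the block averaged specific heat has converged to within $o(1/\ln n)$ in a small temperature window, individual runs have converged too.

To prove these theorems we first compare neighboring temperatures by reweighting [11]. Let $X=(U-\langle U\rangle)/\sqrt V$, and label the inverse temperature $\beta-h/\sqrt V$ by $h$. Its Boltzmann distribution is $W_h\pi_\beta$, where

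$$W_h=e^{hX-\psi(h)},\qquad\psi(h)=\ln\langle e^{hX}\rangle.$$

Averages without a subscript refer to $h=0$, and $\|\cdot\|$ denotes the root mean square. Since $\psi(0)=\psi'(0)=0$, Eq. (1) gives

$$0\le\psi(h)\le h^2/2\quad\text{for }|h|\le3\sqrt L.\tag{4}$$

Let $D_h(g)=\frac12\mathbb E_h(\Delta g)^2=\langle g(1-P_h)g\rangle_h$, where $\Delta g$ is the change of $g$ in one step. For a proposal $q$, the equilibrium flux between distinct configurations $z$ and $z'$ is

$$Q_h=\min\{W_h(z)\pi_\beta(z)q(z,z'),\ W_h(z')\pi_\beta(z')q(z',z)\}.$$

Suppose the first entry is the smaller one at $h=0$; the other case is symmetric. Since $\psi\ge0$, we have $Q_{\pm h}\le e^{\pm hX(z)}Q_0$. Let $Y$ be the larger value of $|X|$ at the two ends of a step. Both ends are Boltzmann distributed, so for $|h|\le3\sqrt L$

$$D_h(g)+D_{-h}(g)\le\mathbb E[\cosh(hY)(\Delta g)^2],\qquad\mathbb E\cosh(hY)\le2e^{h^2/2}.\tag{5}$$

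A hybrid move is a Metropolis move in phase space, so the same argument applies with $Y$ built from the total energy. Averaging over the choice of move preserves (5). Detailed balance and (5) are all that we use about the dynamics.

By detailed balance, $P$ is self-adjoint with spectrum in $[-1,1]$. For any $f$ of zero mean,

$$\mathbb E\bar f^{\,2}=\langle fF(P)f\rangle,\qquad F(\lambda)=n^{-2}\sum_{i,j=1}^n\lambda^{|i-j|}.$$

We have $0\le F\le1$ and

$$n(1-\lambda)F\le2,\qquad\frac1{1+n(1-\lambda)}\le2F+\frac1n.\tag{6}$$

The first bound follows from $n(1-\lambda)F=1+\lambda-(2\lambda/n)\sum_{k=0}^{n-1}\lambda^k$, and it implies $b_n\le2\tau_U/n$. The second is immediate for $\lambda<0$. For $\lambda\ge0$, put $t=n(1-\lambda)$. Chebyshev's sum inequality gives

$$F\ge\frac1n\sum_{k=0}^{n-1}\Big(1-\frac kn\Big)\lambda^k\ge\frac1{2n}\sum_{k=0}^{n-1}\lambda^k\ge\frac{1-e^{-t}}{2t}\ge\frac1{2(1+t)}.$$

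Now apply the Cauchy–Schwarz inequality in the spectral representation of $P_h$, with weights $1-\lambda$ and $1+n(1-\lambda)$. Since $\operatorname{Var}_hX\le1$, we get

$$\operatorname{Cov}_h(X,g)^2\le\tau_U(h)\,D_h(g),\tag{7}$$

$$\operatorname{Cov}_h(X,g)^2\le\big[2b_n(h)+1/n\big]\big[\langle g^2\rangle_h+nD_h(g)\big].\tag{8}$$

Equation (7) is one half of the standard variational formula $\tau_U\operatorname{Var}X=\sup_g\operatorname{Cov}(X,g)^2/D(g)$ [12].

Next we isolate the slow part of the squared energy. With $f=X^2-\langle X^2\rangle$ we have $(S_n-\sigma^2)/V=\bar f-\overline X^{\,2}$. Jensen's inequality and (4) give $\mathbb Ee^{|\overline X|}\le2\sqrt e$. Splitting $\mathbb E\overline X^{\,4}$ at $|\overline X|=y$ therefore yields

$$\|\overline X^{\,2}\|\le y\sqrt{b_n}+Ke^{-y/4}\quad\text{for all }y\ge0.\tag{9}$$

Choose a cutoff $1\le R\le3\sqrt L$, and let $f_R$ be $\min(X^2,R^2)$ minus its mean. Define

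$$g=F(P)f_R,\qquad v=\langle f_R\,g\rangle=\mathbb E\overline{f_R}^{\,2},\qquad r=nR^4e^{-R^2/2},\qquad A^2=v+r.$$

By (4), the probability that $|X|>R+y$ is at most $2e^{-R^2/2-Ry}$. Integrating this tail gives $\|f-f_R\|\le Ke^{-R^2/4}\le K\sqrt r$. Hence

$$\varepsilon_n\le A+K\sqrt r+\|\overline X^{\,2}\|,\tag{10}$$

and it remains to bound $A$.

The operator $F(P)$ is an average of powers of $P$, so $|g|\le R^2$ and $|\Delta g|\le R^2$. From $F\le1$ and (6), we have $\langle g^2\rangle\le v$ and $D_0(g)\le2v/n$. Thus $g$ changes slowly at $\beta$.

It also changes slowly at nearby temperatures. For $|h|\le R$, the ratio $\cosh(hy)/\cosh(Ry)$ is nonincreasing in $y\ge0$, so

$$\mathbb E[\cosh(hY);\,Y>R]\le\frac{\cosh hR}{\cosh R^2}\,\mathbb E\cosh RY\le4e^{-R^2/2}\cosh hR.$$

The same bound holds with $|X|$ in place of $Y$. Split the expectation in (5) at $Y=R$, and split $\langle g^2\rangle_h\le2\langle g^2\cosh hX\rangle$ at $|X|=R$. The results are

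$$D_h(g)+D_{-h}(g)\le\frac{4A^2}{n}\cosh hR,\qquad\langle g^2\rangle_h\le2A^2\cosh hR.\tag{11}$$

The key step is to hold $g$ fixed and follow its equilibrium average $G(h)=\langle g\rangle_h$ as the temperature varies. Its slope $G'(h)=\operatorname{Cov}_h(X,g)$ is bounded by (7), (8) and (11). Its curvature is $G''(0)=\langle fg\rangle=v+\langle(f-f_R)g\rangle$. Since $\|g\|\le A$ and $\sqrt r\le A$,

$$A^2\le G''(0)+KA\sqrt r.\tag{12}$$

A small slope forces a small curvature because $G$ is analytic. For complex $|\zeta|\le\frac12$, Eq. (4) and $\langle X\rangle=0$ give

$$|\langle e^{\zeta X}\rangle-1|\le2\langle\cosh(X/2)-1\rangle\le2(e^{1/8}-1)<0.27,\qquad|\langle ge^{\zeta X}\rangle|\le e^{1/4}A.$$

Thus $|G|\le2A$ on this disk, and its Taylor coefficients obey

$$|G_k|\le2^{k+1}A.\tag{13}$$

*Proof of Theorem 1.* Equation (4) gives $\varepsilon_n\le K$, so we may assume $L\ge35$. Take $h=u_0/\sqrt{2L}\le\frac14$ and $R^2=2L+8\ln L$. Then $r\le81/L^2$ and $hR=u_0+O(L^{-1}\ln L)$. By (13),

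$$G''(0)\le\frac{G'(h)-G'(-h)}{2h}+KAh^2.$$

By (7) and (11),

$$|G'(h)-G'(-h)|^2\le2\tau\,[D_h(g)+D_{-h}(g)]\le\frac{8\tau A^2}{n}\cosh hR.$$

Insert these bounds in (12) and divide by $A$:

$$A\le\Big(\frac{4\cosh hR}{u_0^2}\,\frac{\tau L}{n}\Big)^{1/2}+\frac KL.$$

Equation (2) follows from (10), using (9) with $y=4\ln L$ and $b_n\le2\tau/n$. ∎

*Proof of Theorem 2.* The lower bound holds because the bias cannot exceed the root mean square error. For the upper bound, take $R=3\sqrt L$, so that $r\le K/n\le K\delta$. Put $h_0=1/(8\sqrt L)$. Equations (8) and (11) give $|G'(h)|\le KA\sqrt\delta$ for $|h|\le h_0$.

Since $\delta\le1$, the integer $d=1+\lfloor\ln(1/\delta)/\ln L\rfloor$ is positive. Let $\Pi$ be the Taylor polynomial of $G'$ of degree $d$. By (13), the coefficient of $h^k$ in $G'$ is at most $4^{k+1}A$ in size. So on $[-h_0,h_0]$,

$$|G'-\Pi|\le8A(4h_0)^{d+1}\le8A\sqrt\delta.$$

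Bernstein's inequality [13] states that a polynomial of degree at most $d$ obeys $|\Pi'(0)|\le(d/h_0)\max_{|h|\le h_0}|\Pi|$. Therefore $G''(0)\le KAd\sqrt{\delta L}$, and (12) gives $A\le Kd\sqrt{\delta L}$.

Finally, use (9) with $y=2\ln(1/\delta)\le2d\sqrt L$. This bounds $\|\overline X^{\,2}\|$ by $Kd\sqrt{\delta L}$, and (10) gives (3). ∎

We now show that the neighboring temperatures, the logarithm and the constant $\kappa$ are all necessary. Let $\tau_*$ be the supremum of $\tau_U$ over $|h|\le1$. For large $n$, this window contains all the temperatures that enter $\tau$ and $\delta$.

**Theorem 3.** *Fix $\beta$. There are $N$-particle landscapes with Metropolis–Hastings dynamics whose energy distribution is exactly Gaussian, with $\sigma^2=V=N$ at every temperature, and which have the following properties as $N\to\infty$. Here $\theta=e^{N/2+O(\ln N)}$ and $a=0.857\ldots$*

*(a) At $\beta$, the normalized autocorrelations of the energy and of every density mode are at most $2^{-k}$ after $k$ steps. Yet for $1\ll n\ll\theta$, the ratio $S_n/\sigma^2$ tends in distribution to $1+a$ or $1-a$, each with probability $\frac12$.*

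*(b) For $n\gg\theta$ with $L\sim\ln\theta$,*

$$\tau_*\le\Big(\frac{2a^2}{\kappa}+o(1)\Big)\frac\theta L,\qquad\varepsilon_n^2\ge\big(2a^2-o(1)\big)\frac\theta n.$$

*(c) For the same $n$, there is a second landscape with $\sigma^2\le(1+o(1))N$ at all temperatures and $\tau_*\le K\theta/L$, for which the following holds. Every estimate of $\sigma^2/N$ from the energies of one run at $\beta$ has root mean square error at least $K^{-1}\sqrt{\theta/n}$ on one of the two landscapes.*

Part (b) gives $\varepsilon_n^2\ge(\kappa-o(1))\tau_*L/n$. For $n\approx\theta\sqrt N$, the term $K/L$ in (2) is negligible compared with $\varepsilon_n$, so $\kappa$ cannot be lowered. Since $\delta\le2\tau_*/n$, the factor $\sqrt{\delta L}$ in (3) cannot be lowered either. The bracket in (3) is bounded when $\delta$ exceeds a fixed negative power of $L$. We do not claim that it is optimal for smaller $\delta$. Part (c) shows that no correction to the fluctuation formula removes the logarithm.

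*Proof.* Put the particles in a periodic box. Let $U=\sqrt N\,x$, where $x$ is a function of the sum of their first coordinates modulo the box length. Choose this function so that $x$ is Gaussian with mean $\beta\sqrt N$ and variance 1 when the positions are uniform. Under $\pi_\beta$, the variable $X=x$ then has the standard Gaussian law $\gamma$. At temperature $h$, its law $\pi_h$ is Gaussian with mean $h$ and variance 1.

Now set $R=\sqrt N$, and divide the landscape into two valleys and a bottleneck:

$$I=\{|x|\le c\},\qquad O=\{c<|x|\le R\},\qquad B=\{|x|>R\}.$$

Choose $c$ so that $\gamma(I)=\gamma(O)$. Put $p=\gamma(B)$ and $\theta=(1-p)/p$. As $N\to\infty$, $c\to0.6744\ldots$, and the variances of $x$ in $I$ and $O$ tend to $1-a$ and $1+a$. Here $a$ is the limit of $4ce^{-c^2/2}/\sqrt{2\pi}$.

Each proposal draws $x$ from $\gamma$ restricted to a target set, and then draws the positions uniformly given $x$. From a valley, the target is that valley or $B$, with equal probability. From $B$, the target is $I\cup O$. The fluxes, as densities relative to $\gamma\otimes\gamma$, are

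$$Q_h(x,y)=\frac{\min\{W_h(x),W_h(y)\}}{1-p}\quad\text{within a valley},$$

$$Q_h(x,y)=\min\Big\{\frac{W_h(x)}{2p},\frac{W_h(y)}{1-p}\Big\}\quad\text{for }x\in I\cup O,\ y\in B.$$

At $h=0$, a state in a valley is redrawn within that valley with probability $\frac12$. It moves to $B$ with probability $1/\theta$ and otherwise stays put. A state in $B$ always leaves.

For (a), let $w$ be any observable with zero mean in each of $I$, $O$ and $B$. Then for $k\ge1$,

$$P^kw=\big(\tfrac12-1/\theta\big)^k\,w\,1_{I\cup O}.$$

The energy is such an observable, by symmetry. So is every density mode of nonzero wavevector, because each particle's position is uniform and independent of $x$. This gives the stated decay. On the other hand, a run meets $B$ with probability at most $np\to0$. With moves to $B$ suppressed, all correlations within a valley decay as $2^{-k}$. So $S_n/\sigma^2$ converges to the variance of the initial valley.

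For (b), the function $s=1_O-1_I$ obeys $Ps=(1-1/\theta)s$ exactly, with $\langle s^2\rangle\to1$ and $\langle fs\rangle\to a$. Keeping only this eigenfunction gives

$$\mathbb E\bar f^{\,2}\ge(a^2-o(1))\,F(1-1/\theta)=(2a^2-o(1))\,\theta/n.$$

By (a), $b_n\le4/n$, so (9) with $y=2L$ gives $\|\overline X^{\,2}\|\le KL/\sqrt n$. This is negligible compared with $\sqrt{\theta/n}$, and the bound on $\varepsilon_n$ follows.

To bound $\tau_*$ we use the variational formula. Fix $|h|\le1$ and any square integrable $g$. Let $g_I$ and $g_O$ be its conditional means in the valleys at temperature $h$, and put $M=\langle(x-h)1_O\rangle_h$. Then

$$\operatorname{Cov}_h(x,g)=M(g_O-g_I)+\sum_{\Omega=I,O}\pi_h(\Omega)\operatorname{Cov}_h(x,g\,|\,\Omega)+\langle(x-h)(g-g_I)1_B\rangle_h.\tag{14}$$

Each term has the form $\iint J\,\Delta g\,d\gamma\,d\gamma$. By the Cauchy–Schwarz inequality, its square is at most $D_h(g)\iint J^2/Q_h$ if $J$ is supported on $(I\cup O)\times B$. Within a valley the bound is twice this.

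For the second and third terms we take, up to sign,

$$J=\frac{(x-y)W_h(x)W_h(y)}{2\pi_h(\Omega)}\ \text{ on }\Omega\times\Omega,\qquad J=\frac{(y-h)W_h(x)W_h(y)}{\pi_h(I)}\ \text{ on }I\times B.$$

In both cases $1/Q_h\le1/W_h(x)+1/W_h(y)$, and the valley weights are bounded below. The Gaussian integrals $\iint J^2/Q_h$ are therefore at most $K$.

For $g_O-g_I$, take $J=\pm W_h(x)W_h(y)/[\pi_h(\Omega)p_h]$ on $\Omega\times B$, with opposite signs for the two valleys. Here

$$p_h=\pi_h(B)\ge p\,e^{-h^2/2}\cosh hR.$$

Using $1/Q_h\le1/W_h(y)+2p/W_h(x)$ and $\langle W_h^21_B\rangle\to0$, we find

$$\iint\frac{J^2}{Q_h}\le\sum_{\Omega=I,O}\Big[\frac{\langle W_h^21_\Omega\rangle}{\pi_h(\Omega)^2p_h}+\frac{2p\,\langle W_h^21_B\rangle}{\pi_h(\Omega)p_h^2}\Big]\le\frac{4+K|h|+o(1)}{p_h}.$$

The coefficient $M=d\pi_h(O)/dh$ is odd in $h$, with slope $\langle f1_O\rangle\to a/2$ at zero and bounded higher derivatives. Hence, uniformly for $|h|\le1$,

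$$\sqrt{\tau_U(h)}\le\frac{(a+K|h|+o(1))\,|h|}{\sqrt{p\cosh hR}}+K.$$

For $|h|>R^{-1/2}$, the right side is $o(1/(R\sqrt p))$. For smaller $|h|$, the term $K|h|$ is $o(1)$, and $h^2/\cosh hR\le4/(\kappa R^2)$. Since $R^2\sim2L$ and $1/p\sim\theta$, this proves (b).

For (c), multiply the density of states by $1+\eta s$, where $\eta=\eta_0\sqrt{\theta/n}$ and $\eta_0$ is a small constant. Keep the same proposals for $x$. Weights, fluxes and variances change by factors $1+O(\eta)$. By symmetry, $M=d\pi_h(O)/dh$ is still odd and $O(h)$. The argument following (14), with $x$ centered at its new mean, gives $\tau_*\le K\theta/L$.

At $\beta$, the value of $\sigma^2/N$ shifts by $(a+o(1))\eta$. The law of the run changes only through the initial valley weights and through the escape probability, which becomes $1/[\theta(1+\eta s)]$. The relative entropy between the two energy series is therefore at most $K\eta^2(1+n/\theta)\le K\eta_0^2$. For small $\eta_0$, Pinsker's inequality shows that their laws overlap by at least $\frac12$. By Le Cam's two-point argument [14], any estimate misses by at least half the shift, with probability at least $\frac14$, on one of the two landscapes. ∎

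The anomaly in (a) is localized in temperature. At fixed $h$ and $1\ll n\ll\sqrt\theta$, a run again stays in one valley, since $p_h\le e^{h^2/2}\sqrt p$. The bound within a valley used in (14), applied to $x$ and $x^2$, shows that the run measures the variance of that valley. For large $|h|$, the valley $O$ carries almost all the weight and its variance is close to 1. Single runs thus show a peak or dip of about 86% at $\beta$, with a width of order $N^{-1/2}$. The true specific heat has no feature there, and the block average at $\beta$ is correct to within $4/n$.

Our results have three limits. The landscape of Theorem 3 is built to be extremal and does not come from a pair potential. Theorems 1 and 2 apply to the soft sphere potential of Ref. [2], but not to the constraint thermostat used there. Finally, we have not optimized the constants $K$.

In summary, the warning of Ref. [2] holds in a much stronger form. Stationarity, fast $\alpha$ relaxation, a short energy correlation time and a flat block average at one temperature do not together imply that a run gives the specific heat. Checking the energy correlations at two neighboring temperatures closes this gap. The worst case sampling time is then $\kappa\,\varepsilon^{-2}\tau\ln\tau$, to leading order for large $\tau$ and small fixed $\varepsilon$.

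---

[1] M. D. Ediger, C. A. Angell, and S. R. Nagel, J. Phys. Chem. **100**, 13200 (1996).

[2] C. C. Yu and H. M. Carruzzo, arXiv:cond-mat/0209221; Phys. Rev. E **69**, 051201 (2004).

[3] E. Flenner and G. Szamel, Phys. Rev. E **72**, 023201 (2005); C. C. Yu and H. M. Carruzzo, Phys. Rev. E **72**, 023202 (2005).

[4] A. M. Ferrenberg, D. P. Landau, and K. Binder, J. Stat. Phys. **63**, 867 (1991).

[5] G. George, L. Klochko, A. N. Semenov, J. Baschnagel, and J. P. Wittmer, arXiv:2011.08686.

[6] W. Janke, in *Quantum Simulations of Complex Many-Body Systems*, NIC Series Vol. 10 (2002), p. 423.

[7] M. Rabinovich, A. Ramdas, M. I. Jordan, and M. J. Wainwright, arXiv:1605.02077.

[8] G. George, L. Klochko, A. N. Semenov, J. Baschnagel, and J. P. Wittmer, arXiv:2103.07195.

[9] L. Berthier *et al.*, Science **310**, 1797 (2005); arXiv:cond-mat/0609656.

[10] S. Duane, A. D. Kennedy, B. J. Pendleton, and D. Roweth, Phys. Lett. B **195**, 216 (1987).

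[11] A. M. Ferrenberg and R. H. Swendsen, Phys. Rev. Lett. **61**, 2635 (1988).

[12] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[13] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995), Chap. 5.

[14] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.
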